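\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{alg}[thm]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tT}{\widetilde{\Theta}}
\newcommand{\cH}{\mathbf{H}}
\newcommand{\Sq}{\mathbf{S}}
\newcommand{\dK}{\dot{\mathbf{K}}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\ld}{\lambda}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\lt}{\textup{lower terms}}
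\DeclareMathOperator{\ro}{ro}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Monomial bases and straightening laws]
{Monomial bases and straightening laws for affine $q$-Schur algebras of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai and Luo built a monomial basis for the $q$-Schur algebra of affine type $A$ out of bidiagonal matrices, using multiplication formulas of Du and Fu. Later versions for the other classical types also rest on multiplication formulas.
In this paper, we construct bar-invariant monomial bases and quadratic straightening laws for affine $q$-Schur algebras of every Dynkin type, with unequal parameters.
In type $A$ we invert the Du--Fu formula by means of a determinant. This gives explicit presentations over $\ZZ[v,v^{-1}]$ of modified quantum affine $\fgl_n$ and of the affine $q$-Schur algebra $\Sq(n,d)$, for all $n\geq 2$ and all $d$.
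\end{abstract}
\maketitle

\section{Introduction}

Monomial bases have been a basic tool for $q$-Schur algebras since the work of Beilinson, Lusztig and MacPherson \cite{BLM90}. For the algebra $\Sq(n,d)$ of affine type $A$, Du and Fu \cite{DF14} obtained such a basis from the Hall algebra construction of Deng, Du and Xiao \cite{DDX07}. Lai and Luo \cite[Theorem~3.7]{LL17} then found a direct algorithm. It attaches to each matrix $A$ a sequence of bidiagonal matrices $B_1,\ldots,B_k$ such that the corresponding standard basis elements satisfy
\begin{equation}\label{eq:LL}
[B_1]*\cdots*[B_k]=[A]+\lt.
\end{equation}

Analogous bases are known in affine type $C$ \cite{FLLLW16,FL17}. Chen and Fan \cite{CF24} treated the subalgebra generated by the Chevalley generators in affine type $D$, and Luo and Yu \cite{LY25} treated affine type $C$ with three parameters, with specializations to types $B$ and $D$. These works depend on multiplication formulas particular to the type. Cui, Luo and Wang \cite{CLW20} introduced affine $q$-Schur algebras of arbitrary type and constructed their canonical bases. We know of no monomial basis in that generality.

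Even in type $A$, formula \eqref{eq:LL} does not identify the lower terms, nor does it tell how to rewrite an arbitrary product of generators in the monomial basis. The second question contains the problem of presenting $\Sq(n,d)$. Over $\QQ(v)$, presentations were given for $n>d$ in \cite{DG07,Mc07} and for $n=d$ in \cite[Theorem~5.3.5]{DDF12}. The case $n<d$ is harder (cf. \cite[Remark~5.3.6]{DDF12}); Fu and Liu \cite{FuL15} solved it at $v=1$ over $\QQ$. The web presentations of \cite{SSW25} describe larger categories, in which the number of parts of a composition is unbounded.

We strengthen \eqref{eq:LL} in three ways. First, we prove it for affine $q$-Schur algebras of every type, for every finite family of permutation modules and for unequal parameters (Theorem~\ref{thm:mono}). In the standard case the generators are attached to fundamental coweights, and the coweights may be taken in any order. No multiplication formula is used.

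Second, we show that whenever the roots span, the monomial basis can be chosen to obey a finite quadratic straightening law (Theorem~\ref{thm:quad}). A word in the generators belongs to the basis exactly when each pair of adjacent letters does, and the relations that rewrite the other pairs present the algebra. Each basis monomial has the least possible number of factors.

Third, in type $A$ we make the lower terms and the relations explicit. Theorem~\ref{thm:inv} is a closed inverse of the multiplication formula of \cite{DF15}, and it turns each step of the Lai--Luo algorithm into an exact identity. From it we deduce quadratic presentations over $\ZZ[v,v^{-1}]$, on the bidiagonal generators, of modified quantum affine $\fgl_n$ and of $\Sq(n,d)$ for all $n\ge2$ and all $d$ (Theorem~\ref{thm:pres}). To our knowledge, no presentation of the quantum algebra $\Sq(n,d)$ was known for general $n<d$. Outside type $A$ we do not have closed formulas for the coefficients of the straightening law.

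Several ideas come from elsewhere. The length count in Proposition~\ref{prop:path} is a form of Williamson's reduced expressions for double cosets \cite{Wi08}, which Elias and Ko \cite{EK21} characterized by wall crossings. Cutting a dominant vector into fundamental pieces is familiar from the gallery model \cite{GL12}; its use here is to keep all factors inside the given Schur algebra. Enlarging the generators to obtain quadratic relations is modeled on Veronese subrings \cite{ERT94}. Theorem~\ref{thm:inv} is an analogue of the inverse Pieri formula of Lassalle and Schlosser \cite{LS06} for Hall--Littlewood polynomials, and its proof is in the spirit of Krattenthaler's operator method \cite{Kr88}.

Section~\ref{sec:pre} sets up the algebras. Section~\ref{sec:mono} constructs the monomial bases and the straightening law in arbitrary type, and Section~\ref{sec:A} is devoted to type $A$.

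We fix a positive integer $n$ and write $\NN=\{0,1,2,\ldots\}$. Quantum integers are balanced: $[m]=(v^m-v^{-m})/(v-v^{-1})$. For $m\in\ZZ$ we set $\qb{m}{k}=\prod_{i=1}^k[m-i+1]/[i]$ if $k\in\NN$, and $\qb mk=0$ if $k<0$.

\section{Affine Hecke algebras and affine $q$-Schur algebras}\label{sec:pre}

\subsection{Affine Weyl groups}
Let $V$ be a Euclidean space and let $\Phi\subset V^*$ be a reduced crystallographic root system, which need not span $V^*$. Fix a positive system. Denote the Weyl group by $W_0$ and the coroot lattice by $Q^\vee$. Let $Y\supset Q^\vee$ be a discrete subgroup of $V$ on which the roots take integer values, and set
\[
W=W_0\ltimes nQ^\vee,\qquad \tW=W_0\ltimes nY .
\]
The affine roots are the functions $\gamma+kn$ with $\gamma\in\Phi$ and $k\in\ZZ$. Their zero sets are called \emph{walls}. Fix an alcove $\fa$, and let $S$ be the corresponding set of simple reflections of $W$. The length $\ell(g^{-1}g')$ is the number of walls separating $g\fa$ from $g'\fa$. We have $\tW=\Omega\ltimes W$, where $\Omega$ is the stabilizer of $\fa$, and the Bruhat order extends to $\tW$ as usual.

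The closure of $\fa$ is a fundamental domain for $W$. For a point $\ld$ in it, the stabilizer $W_\ld$ of $\ld$ in $W$ is a finite standard parabolic subgroup. It acts simply transitively on the alcoves whose closures contain $\ld$. Denote its longest element by $w_\ld$.

Let $\Lambda$ be any finite family of points in the closure of $\fa$, and put
\[
X=\bigsqcup_{\ld\in\Lambda}\tW/W_\ld,\qquad \Theta=\tW\backslash(X\times X).
\]
The \emph{position} of $x=gW_\ld\in X$ is $\underline x=g\ld\in V$. We identify the orbit $A$ of $(gW_\ld,g'W_\mu)$ with the double coset $W_\ld g^{-1}g'W_\mu$, labeled by $\ro(A)=\ld$ and $\co(A)=\mu$. Let $A^+$ be its longest element. We write $A'\le A$ if the labels agree and $A'^+\le A^+$.

For $(x,y)\in A$, let $u(A)$ be the dominant $W_0$-conjugate of $\underline y-\underline x$. Besides the Euclidean norm $|u|$ we use the $W_0$-invariant seminorm
\[
\|u\|=\kappa\sum_{\gamma>0}|\gamma(u)|,\qquad\text{and we set } \|A\|=\|u(A)\|.
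\]
The constant $\kappa>0$ will be chosen in \S\ref{sec:adm}.

\begin{lem}\label{lem:norm}
Suppose that $g'\le g$ lie in different $(W_\ld,W_\mu)$-double cosets $A'$ and $A$. Then $|u(A')|<|u(A)|$ and $\|A'\|<\|A\|$.
\end{lem}
\begin{proof}
It suffices to treat $g'=sg$, where $s$ is the reflection for an affine root $a=\gamma+kn$ that is negative on $\fa$ and positive on $g\fa$. The double cosets differ, so $s$ fixes neither $\ld$ nor $g\mu$. Hence $a(\ld)<0<a(g\mu)$. With $u=g\mu-\ld$ we get
\[
g'\mu-\ld=u-a(g\mu)\gamma^\vee,\qquad 0<a(g\mu)<\gamma(u).
\]
This vector lies strictly between $u$ and $s_\gamma u$, which gives the first inequality. It also lies in the convex hull of $W_0u$, so $u(A)-u(A')$ is a nonzero nonnegative combination of simple coroots. The sum of the positive roots takes the value $2$ on each simple coroot, and the second inequality follows.
\end{proof}

\subsection{Affine $q$-Schur algebras and the standard basis}
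Take indeterminates $v_s$ $(s\in S)$ with $v_s=v_t$ whenever $s,t$ are conjugate in $\tW$, and work over $\ZZ[v_s^{\pm1}\mid s\in S]$. The Hecke algebra $\cH$ has a basis $\{H_g\mid g\in\tW\}$, with $H_gH_{g'}=H_{gg'}$ when lengths add and $(H_s-v_s)(H_s+v_s^{-1})=0$. Let $v_g$ be the product of the $v_s$ over a reduced expression of $g$. Set
\[
\bc_\ld=v_{w_\ld}^{-1}\sum_{g\in W_\ld}v_gH_g,\qquad
[A]=v_{A^+}^{-1}\sum_{g\in A}v_gH_g\quad(A\in\Theta).
\]
The affine $q$-Schur algebra is
\[
\Sq=\operatorname{End}_{\cH}\Big(\bigoplus_{\ld\in\Lambda}\bc_\ld\cH\Big).
\]
For equal parameters this class contains the algebras of \cite{CLW20}, and for $|\Lambda|=1$ it gives the parahoric Hecke algebras.

We recall the usual description of $\Sq$. Evaluation at $\bc_\mu$ identifies $\operatorname{Hom}_\cH(\bc_\mu\cH,\bc_\ld\cH)$ with
\[
\cH_{\ld\mu}=\{b\in\cH\mid H_sb=v_sb\ \ (s\in S\cap W_\ld),\quad bH_s=v_sb\ \ (s\in S\cap W_\mu)\}.
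\]
These conditions say that the coefficient of $v_gH_g$ in $b$ is constant on double cosets. Hence $\{[A]\mid A\in\Theta\}$ is a basis of $\Sq$, the \emph{standard basis}. The product of $b\in\cH_{\ld\mu}$ and $\bc_\mu h\in\cH_{\mu\nu}$ is $b*(\bc_\mu h)=bh$. The bar involution $v_s\mapsto v_s^{-1}$, $H_g\mapsto H_{g^{-1}}^{-1}$ preserves $\cH_{\ld\mu}$ and fixes $\bc_\mu$, so it induces a ring involution of $\Sq$.

In ``$[A]+\lt$'' the second summand is a combination of the $[A']$ with $A'<A$. An element of $\cH_{\ld\mu}$ has this form exactly when it is $H_{A^+}$ plus a combination of the $H_g$ with $g<A^+$. Expanding such an element $b$ along minimal coset representatives gives
\begin{equation}\label{eq:bprime}
b=\bc_\ld b',\qquad b'\in H_{\rho}+\operatorname{span}\{H_g\mid g<\rho\},\qquad \rho=w_\ld A^+ .
\end{equation}
We use repeatedly that $H_gH_{g'}$ is a combination of the $H_{gg''}$ with $g''\le g'$.

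\begin{lem}\label{lem:supp}
Let $b_t=[A_t]+\lt$ for $t=1,2$, and suppose that $[A]$ occurs in $b_1*b_2$. Then $\|A\|\le\|A_1\|+\|A_2\|$. If equality holds, there are $x,y,z\in X$ and $w\in W_0$ with
\[
(x,y)\in A_1,\quad (y,z)\in A_2,\quad (x,z)\in A,\quad
\underline y-\underline x=wu(A_1),\quad \underline z-\underline y=wu(A_2).
\]
\end{lem}
\begin{proof}
By \eqref{eq:bprime}, $A$ contains a product $g_1g_2$ with $g_t\le A_t^+$. Let $x,y,z$ be the appropriate cosets of $1,g_1,g_1g_2$. The inequality follows from Lemma~\ref{lem:norm} and the triangle inequality. Equality forces $g_t\in A_t$, and it forces $\gamma(\underline y-\underline x)\gamma(\underline z-\underline y)\ge0$ for all $\gamma\in\Phi$. Then both differences lie in any closed Weyl chamber containing their sum.
\end{proof}

\section{Construction of monomial bases}\label{sec:mono}

\subsection{Products along a path}

\begin{prop}\label{prop:path}
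Let $x_0,\ldots,x_k\in X$ be such that all the vectors $\underline x_t-\underline x_{t-1}$ lie in one closed Weyl chamber. Let $A_t$ be the orbit of $(x_{t-1},x_t)$ and let $A$ be the orbit of $(x_0,x_k)$. If $b_t=[A_t]+\lt$ for each $t$, then
\[
b_1*\cdots*b_k=[A]+\lt.
\]
\end{prop}
\begin{proof}
Choose $\xi$ in the interior of the chamber. Describe each wall by an affine root $a$ that increases in the direction $\xi$. Then $a(\underline x_t)$ is nondecreasing in $t$. Say $x_t\in\tW/W_{\ld_t}$. Let $g_t^\pm$ be the unique element of the coset $x_t$ such that $g_t^\pm\fa$ contains $\underline x_t\pm\epsilon\xi$ for small $\epsilon>0$. Then
\[
a>0\text{ on }g_t^+\fa\iff a(\underline x_t)\ge0,\qquad
a>0\text{ on }g_t^-\fa\iff a(\underline x_t)>0 .
\]

For $s\le t$, every wall meeting the segment $[\underline x_s,\underline x_t]$ therefore separates $g_s^-\fa$ from $g_t^+\fa$. No other wall can separate an alcove at $\underline x_s$ from an alcove at $\underline x_t$. Hence $(g_s^-)^{-1}g_t^+$ is the longest element in the double coset of $(x_s,x_t)$. In particular,
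\[
w_{\ld_t}=(g_t^-)^{-1}g_t^+,\qquad
\rho_t:=w_{\ld_{t-1}}A_t^+=(g_{t-1}^+)^{-1}g_t^+,\qquad
A^+=w_{\ld_0}\rho_1\cdots\rho_k .
\]
The sign of each $a$ is nondecreasing along the alcoves $g_0^-\fa,g_0^+\fa,g_1^+\fa,\ldots,g_k^+\fa$. So no wall is crossed twice, and the lengths add in this factorization of $A^+$.

By \eqref{eq:bprime} we have $b_1*\cdots*b_k=\bc_{\ld_0}b_1'\cdots b_k'$. The leading terms multiply to $H_{A^+}$. All other products of terms are supported on products of proper subwords of a reduced expression of $A^+$.
\end{proof}

Outside type $A$ there are too few bar-invariant standard basis elements to generate $\Sq$ in general. The next lemma supplies explicit substitutes, without using Kazhdan--Lusztig bases.

\begin{lem}\label{lem:b}
Let $(x,y)\in A$. If no wall strictly separates $\underline x$ from $\underline y$, then $b_A:=[A]$ is bar-invariant. In general there is a bar-invariant element $b_A=[A]+\lt$.
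\end{lem}
\begin{proof}
In the first case $\underline x$ and $\underline y$ lie in a common closed alcove, so $A$ contains an element of $\Omega$. By the subword property there is no $A'<A$. Since $\overline{[A]}=[A]+\lt$, the claim follows.

In general, list in order the points at which the open segment from $\underline x$ to $\underline y$ crosses a wall not containing it. Enlarge $\Lambda$ so that they are the positions of elements $x_1,\ldots,x_{k-1}$, and put $x_0=x$, $x_k=y$. Let $b_A$ be the product of the standard basis elements of the pairs $(x_{t-1},x_t)$. It lies in $\cH_{\ro(A),\co(A)}$, and hence in the original algebra. Now apply the first case and Proposition~\ref{prop:path}.
\end{proof}

\subsection{Monomial bases}
Let $\underline X\subset V$ be the set of positions, and let $P=\{u\in V\mid \underline X+u=\underline X\}$. This group is $W_0$-stable and contains $nY$.

\begin{alg}\label{alg:mono}
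Let $A\in\Theta$, and let $u(A)=u_1+\cdots+u_k$ be any decomposition into dominant vectors with $u_2,\ldots,u_k\in P$.
\begin{enumerate}
\item Choose $(x,z)\in A$ and $w\in W_0$ with $\underline z-\underline x=wu(A)$. Set $x_0=x$ and $x_k=z$.
\item For $0<t<k$, choose $x_t\in X$ with position $\underline z-w(u_{t+1}+\cdots+u_k)$.
\item Let $B_t$ be the orbit of $(x_{t-1},x_t)$, and set $m_A=b_{B_1}*\cdots*b_{B_k}$.
\end{enumerate}
\end{alg}

\begin{thm}\label{thm:mono}
In Algorithm~\ref{alg:mono} we have $u(B_t)=u_t$ and
\[
[B_1]*\cdots*[B_k]=[A]+\lt,\qquad \overline{m_A}=m_A=[A]+\lt .
\]
Whatever choices are made for each $A$, the set $\{m_A\mid A\in\Theta\}$ is a basis of $\Sq$.
\end{thm}
\begin{proof}
Step (2) is possible because $w(u_{t+1}+\cdots+u_k)\in P$. The increments of the path are the vectors $wu_t$, which lie in one closed chamber. So Proposition~\ref{prop:path} and Lemma~\ref{lem:b} give the displayed formulas. The last assertion holds because each $A$ has only finitely many predecessors.
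\end{proof}

\begin{cor}\label{cor:fund}
Suppose that $\Phi$ spans $V^*$ and that $\underline X$ is a coset of the coweight lattice. Then $\Sq$ has a bar-invariant basis of monomials in the finitely many elements $b_B$ for which $u(B)$ is zero or a fundamental coweight. For each $A$, the fundamental coweights that add up to $u(A)$ may be used in any order.
\end{cor}
\begin{proof}
Here $P$ is the coweight lattice, and it contains every $u(A)$.
\end{proof}

\begin{rmk}
In type $C_d$ with $\underline X=\ZZ^d$, one can take each $u_t$ of the form $(1,\ldots,1,0,\ldots,0)$. The $B_t$ are then the tridiagonal matrices used in \cite{FLLLW16,LY25}.
\end{rmk}

\subsection{Admissible pairs}\label{sec:adm}
We use the following standard principle twice. Let the path algebra of a quiver map to an algebra $R$, and refer to paths as \emph{words}. Declare certain words of length two \emph{admissible}, and call a word \emph{normal} if every pair of adjacent letters in it is admissible.

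\begin{lem}\label{lem:rewrite}
Suppose that the normal words map bijectively onto a basis of $R$. Suppose also that each inadmissible pair equals, in $R$, a combination of smaller words, for a well-founded partial order compatible with concatenation. Then these equalities are defining relations for $R$.
\end{lem}
\begin{proof}
By induction on the order, the normal words span the quotient of the path algebra by these relations. This spanning set maps to a basis of $R$.
\end{proof}

In the rest of this section we assume that $\Phi$ spans $V^*$ and has rank $r\ge1$. The family $\Lambda$ is still arbitrary. Let $\omega_1,\ldots,\omega_r$ be the fundamental coweights. Take $1/\kappa$ to be a sufficiently divisible integer, so that $\varpi_i=\omega_i/\|\omega_i\|$ lies in $nQ^\vee$ for all $i$. For a dominant vector $h=\sum h_i\varpi_i$ we then have $\|h\|=\sum h_i$. We call $h$ \emph{integral} if all $h_i\in\NN$, and we set
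\[
\supp h=\{i\mid h_i\ne0\},\qquad \psi(h)=\big(\|h\|,\ |\supp h|,\ h_1,\ldots,h_r\big).
\]
The \emph{head} $\hd(u)$ of a dominant vector $u$ is the dominant vector $h$ that makes $\psi(h)$ lexicographically largest, subject to the conditions that $\|h\|\le r$ and that $u-h$ is integral. The vector of fractional parts of $u$ meets these conditions, so the head exists. If $\|u\|\le r$, then $\hd(u)=u$.

\begin{lem}\label{lem:head}
Let $h$ be dominant with $\|h\|\le r$, and let $e\ne0$ be integral. Then $\hd(h+e)=h$ if and only if
\begin{enumerate}
\item[(a)] $\|h\|>r-1$;
\item[(b)] $\supp e\subset\supp h$;
\item[(c)] there are no $i<j$ with $i\in\supp e$ and $h_j>1$.
\end{enumerate}
\end{lem}
\begin{proof}
If (a) fails, then $h+\varpi_i$ with $i\in\supp e$ has larger $\psi$. If (a) holds and $i\in\supp e\setminus\supp h$, then some $h_j$ exceeds $1$, and $h+\varpi_i-\varpi_j$ has larger $\psi$. A vector of the same form works if (c) fails.

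Conversely, assume (a)--(c), and let $h'$ be another candidate for the head. The coordinates of $h'-h$ are integers, so $\|h'\|\le\|h\|$ by (a). Also $\supp h'\subset\supp h$ by (b). Thus $\psi(h')>\psi(h)$ would force equal norms, equal supports, and $h'_i>h_i$ at the first index $i$ where they differ. Then $i\in\supp e$, and $0<h'_j\le h_j-1$ for some $j>i$. This contradicts (c).
\end{proof}

The translations in $nQ^\vee\subset W$ act on $X$, and we write this action as $x\mapsto x+u$. We now run Algorithm~\ref{alg:mono} with the choices
\begin{equation}\label{eq:choice}
u_t=\hd\big(u(A)-u_1-\cdots-u_{t-1}\big),\qquad x_t=z-w(u_{t+1}+\cdots+u_k)\quad(t\ge1),
\end{equation}
stopping at the first $k\ge1$ for which nothing is left. The stabilizer in $W_0$ of a dominant vector fixes every dominant vector of smaller or equal support. Hence $B_1,\ldots,B_k$ depend only on $A$.

Consider the finite quiver with vertex set $\Lambda$ whose arrows, or \emph{letters}, are the $B\in\Theta$ with $\|B\|\le r$, other than the orbits of the pairs $(x,x)$. The letter $B$ goes from $\ro(B)$ to $\co(B)$ and maps to $b_B\in\Sq$. We call $B_1\cdots B_k$ \emph{the word of $A$}. The orbit of a pair $(x,x)$ is given the empty word at its vertex. A pair of letters is called \emph{admissible} if it is the word of some element of $\Theta$.

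\begin{thm}\label{thm:quad}
Let $\{m_A\}$ be the monomial basis determined by \eqref{eq:choice}.
\begin{enumerate}
\item[(a)] The words of the elements of $\Theta$ are exactly the normal words.
\item[(b)] If $\|A\|>0$, then the word of $A$ has $\lceil\|A\|/r\rceil$ letters, and $[A]$ does not occur in any product of fewer letters.
\item[(c)] For each inadmissible pair $BB'$, the expansion $b_B*b_{B'}=\sum_A c^A_{B,B'}\,m_A$ involves only words of length at most two. These finitely many identities are defining relations for $\Sq$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Let $u_1,\ldots,u_k$ be dominant of norm at most $r$, with $u_2,\ldots,u_k$ integral and nonzero. We claim that
\[
u_t=\hd(u_t+\cdots+u_k)\text{ for all }t<k\iff u_t=\hd(u_t+u_{t+1})\text{ for all }t<k .
\]
By Lemma~\ref{lem:head}(b), either condition makes the supports decrease. Then $u_{t+1}+\cdots+u_k$ and $u_{t+1}$ have the same support. The criterion in Lemma~\ref{lem:head} depends on $e$ only through its support, which proves the claim. It follows that the word of each $A$ is normal.

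Conversely, let $B_1\cdots B_k$ be normal and put $u_t=u(B_t)$. Choose $(x_0,x_1)\in B_1$ and $w\in W_0$ with $\underline x_1-\underline x_0=wu_1$, and define $x_{t+1}=x_t+wu_{t+1}$. Suppose that $(x_{t-1},x_t)\in B_t$. Since $B_tB_{t+1}$ is admissible, there is $w'\in W_0$ with $w'u_t=wu_t$ and $(x_t,x_t+w'u_{t+1})\in B_{t+1}$. As $\supp u_{t+1}\subset\supp u_t$, we have $w'u_{t+1}=wu_{t+1}$. So $(x_t,x_{t+1})\in B_{t+1}$. By induction and the claim, $B_1\cdots B_k$ is the word of the orbit of $(x_0,x_k)$.

(b) The case $k=1$ is clear. If $k\ge2$, then Lemma~\ref{lem:head}(a) gives $r-1<\|u_1\|\le r$ and $\|u_t\|=r$ for $1<t<k$, while $1\le\|u_k\|\le r$. Hence $(k-1)r<\|A\|\le kr$. The second assertion follows from Lemma~\ref{lem:supp}.

(c) If $m_A$ occurs in $b_B*b_{B'}$, then $A\le A'$ for some $[A']$ occurring in this product. So Lemmas~\ref{lem:norm} and~\ref{lem:supp} give
\[
\|A\|\le\|B\|+\|B'\|\le2r,
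\]
and the word of $A$ has length at most two.

Put $\epsilon(B)=0$ if $B$ contains a pair $(x,x+wu)$ with $u$ integral and $w\in W_0$, and put $\epsilon(B)=1$ otherwise. Order the words $B_1\cdots B_k$ by comparing lexicographically the tuples
\[
\Big(k;\ \ \sum_t\|B_t\|;\ \ \epsilon(B_k),\ldots,\epsilon(B_1);\ \ -\psi(u(B_1)),\ldots,-\psi(u(B_k))\Big).
\]
This order is compatible with concatenation. It is well-founded because there are finitely many words of each length. By Theorem~\ref{thm:mono}, part (a) and Lemma~\ref{lem:rewrite}, it remains to show that the word of $A$ is smaller than $BB'$.

We may assume that this word is a pair $CC'$ and that $\|A\|=\|B\|+\|B'\|$. Then $A=A'$, and we have $x,y,z,w$ as in Lemma~\ref{lem:supp}. In particular $u(A)=u(B)+u(B')$. Since $\epsilon(C')=0$, we are done if $\epsilon(B')=1$. So assume that $u(B')$ is integral and $z=y+wu(B')$.

If $\epsilon(B)=0$, then $u(A)$ is integral and $z=x+wu(A)$, which gives $\epsilon(C)=0$. Thus $\epsilon(C)\le\epsilon(B)$ in all cases. Finally, $u(B)$ is a candidate for the head of $u(A)$. It is not the head, for otherwise $BB'$ would be the word of $A$. Hence $\psi(u(C))>\psi(u(B))$, and $CC'$ is smaller than $BB'$.
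\end{proof}

\section{An explicit straightening law in affine type $A$}\label{sec:A}

From now on $n\ge2$. All matrices are $\ZZ\times\ZZ$ integer matrices with $a_{i+n,j+n}=a_{ij}$ and with finitely many nonzero entries in each row. Sums and products over positions run over one period. Let $E_{ij}$ be the periodic matrix unit, and let $\ro$ and $\co$ denote the row and column sum vectors. Let $\tT$ be the set of matrices with nonnegative off-diagonal entries. Let $\Theta_d$ be the set of nonnegative matrices whose entries over one period add up to $d$. Vectors in $\ZZ^n$ are indexed by $\ZZ/n\ZZ$, and we write $\alpha'_i=\alpha_{i-1}$ and $|\alpha|=\sum_i\alpha_i$.

In Section~\ref{sec:pre}, take $V=\mathbb R^d$, the roots $x_k-x_l$, the lattice $Y=\ZZ^d$ and the alcove $x_1<\cdots<x_d<x_1+n$. Let $\Lambda$ consist of the points $(1^{\ld_1},\ldots,n^{\ld_n})$ with $\ld\in\NN^n$ and $|\ld|=d$. Positions identify $X$ with $\ZZ^d$, and $(x,y)\mapsto\sum_kE_{x_k,y_k}$ identifies $\Theta$ with $\Theta_d$. The algebra $\Sq$ is $\Sq(n,d)$, and our $[A]$ is the usual standard basis element by \cite[Lemma~7.1]{DF14}. Our lower terms are also lower for the order used in \eqref{eq:LL} (cf. \cite[Lemma~2.12]{LL17}).

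\subsection{Multiplication formulas}
Write ${}_NA$ for the matrix obtained by adding $N$ to each diagonal entry of $A$. The stabilization property \cite[Proposition~6.3]{DF14} is the following. For $A,B\in\tT$ with $\co(B)=\ro(A)$ there are finitely many $Z\in\tT$ and Laurent polynomials $P_Z(t)$ over $\QQ(v)$, with $P_Z(1)\in\ZZ[v,v^{-1}]$, such that
\[
[{}_NB]*[{}_NA]=\sum_ZP_Z(v^{-N})[{}_NZ]\qquad\text{for }N\gg0 .
\]
The rule $[B][A]=\sum_ZP_Z(1)[Z]$ defines an associative $\ZZ[v,v^{-1}]$-algebra $\dK$ with basis $\{[A]\mid A\in\tT\}$. It is the integral form of modified quantum affine $\fgl_n$ \cite{DF14}. Transposition of matrices gives an anti-automorphism of $\Sq(n,d)$, induced by $H_g\mapsto H_{g^{-1}}$, and hence one of $\dK$. We omit the sign $*$ from now on.

Set $1_\ld=[\diag(\ld)]$. For $\alpha\in\NN^n$, let $\sE_\alpha$ (resp. $\sF_\alpha$) stand for a basis element $[B]$ in which the off-diagonal part of $B$ is $\sum_i\alpha_iE_{i,i+1}$ (resp. $\sum_i\alpha_iE_{i+1,i}$). In a product, the diagonals are determined by matching row and column sums, once one factor $1_\ld$ or $[A]$ is specified. Thus $\sE_0$ and $\sF_0$ may be omitted. We put $\sE_\alpha=\sF_\alpha=0$ if $\alpha\notin\NN^n$, and $[A]=0$ if $A\notin\tT$. For a matrix $T$ let $\check T=(t_{i-1,j})_{ij}$.

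\begin{lem}[Du--Fu]\label{lem:mult}
For $A\in\tT$ and $\alpha\in\NN^n$ we have in $\dK$
\begin{align}
\sE_\alpha[A]&=\sum_{A=C+\check T}v^{\sum_{i}\sum_{j>l}t_{il}(c_{ij}-c_{i+1,j})}\prod_{i,j}\qb{c_{ij}+t_{ij}}{t_{ij}}\,[C+T],\label{eq:E}\\
\sF_\alpha[A]&=\sum_{A=C+T}v^{\sum_{i}\sum_{j<l}t_{il}(c_{i+1,j}-c_{ij})}\prod_{i,j}\qb{c_{ij}+t_{i-1,j}}{t_{i-1,j}}\,[C+\check T],\label{eq:F}
\end{align}
where $C\in\tT$, $T\ge0$ and $\ro(T)=\alpha$. The same formulas hold in $\Sq(n,d)$, with the sums restricted to $C\ge0$.
\end{lem}

In $\Sq(n,d)$ this is \cite[Proposition~3.6]{DF15}, rewritten with balanced binomial coefficients. The version for $\dK$ follows by stabilization.

\subsection{Monomials in bidiagonal matrices}
The \emph{width} of $A\in\tT$ is the least pair $(p,q)\in\NN^2$ such that $a_{ij}=0$ unless $-q\le j-i\le p$. Let $A\in\Theta_d$ be the orbit of $(x,x+u)$. Then $u$ is the sum of the $p+q$ vectors
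\[
e^{c}=\sum_{k:\,u_k\ge c}e_k\quad(1\le c\le p),\qquad
e^{-c}=-\sum_{k:\,u_k\le-c}e_k\quad(1\le c\le q),
\]
where $e_1,\ldots,e_d$ are the unit vectors. They all lie in any closed Weyl chamber containing $u$. Each ordering of them gives a path from $x$ to $x+u$, whose steps are bidiagonal matrices $B_1,\ldots,B_{p+q}$. Replacing $A$ by ${}_NA$ replaces each $B_t$ by ${}_NB_t$. So the $B_t$ are defined for every $A\in\tT$.

\begin{cor}\label{cor:A}
Let $A\in\Theta_d$ have width $(p,q)$. Each of the $(p+q)!$ orderings gives a bar-invariant product $[B_1]\cdots[B_{p+q}]=[A]+\lt$. Choosing one ordering for each $A\in\Theta_d$ (resp. $A\in\tT$) gives a basis of $\Sq(n,d)$ (resp. $\dK$). Every product of bidiagonal elements in which $[A]$ occurs has at least $p$ factors $\sE_\alpha$ and at least $q$ factors $\sF_\alpha$.
\end{cor}
\begin{proof}
Along one step an affine root changes by at most $1$, and it is an integer at both ends. So no wall strictly separates the ends, and $b_{B_t}=[B_t]$. Theorem~\ref{thm:mono} gives the first two assertions for $\Sq(n,d)$.

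The number $|u(A)|^2=\sum(j-i)^2a_{ij}$ does not depend on the diagonal of $A$. A Laurent polynomial that is constant on the values $v^{-N}$, $N\gg0$, is constant. So Lemma~\ref{lem:norm} and stabilization show that the product in $\dK$ is $[A]$ plus terms with a smaller value of this number. This gives the basis of $\dK$.

By Lemma~\ref{lem:mult}, a factor $\sE_\alpha$ raises $p$ by at most one and does not raise $q$, and a factor $\sF_\alpha$ does the opposite. This proves the last assertion.
\end{proof}

The procedure of \cite{LL17}, which removes the outermost diagonal first, corresponds to the ordering $p,\ldots,1,-q,\ldots,-1$. We use $p,\ldots,1,-1,\ldots,-q$ instead, because its words can be recognized from adjacent letters. Reading off the steps gives
\begin{equation}\label{eq:mA}
m_A=\sE_{\alpha^p}\cdots\sE_{\alpha^1}\,1_\mu\,\sF_{\beta^1}\cdots\sF_{\beta^q},
\end{equation}
where
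\[
\alpha^c_i=\sum_{l\le i}a_{l,i+c},\qquad \beta^c_i=\sum_{l\le i}a_{i+c,l},\qquad \mu_i=a_{ii}+\alpha^1_{i-1}+\beta^1_{i-1}.
\]
The matrix is recovered from the word by
\begin{equation}\label{eq:recover}
a_{i,i+c}=\alpha^c_i-\alpha^{c+1}_{i-1},\qquad a_{i+c,i}=\beta^c_i-\beta^{c+1}_{i-1},\qquad a_{ii}=\mu_i-\alpha^1_{i-1}-\beta^1_{i-1}.
\end{equation}

\subsection{An inversion formula}
Fix $p\ge1$ and $q\ge0$. Let $M=(m_{ij})$ be any integer matrix supported on $-q\le j-i\le p$. Moving its $p$-th diagonal down by one row, we define
\[
\alpha_i=m_{i,i+p},\qquad M^\circ=M-\sum_i\alpha_i(E_{i,i+p}-E_{i+1,i+p}),\qquad \langle M\rangle=\sE_\alpha[M^\circ].
\]
For $M\in\Theta_d$, the basic step in \cite{LL17} is the relation $\langle M\rangle=[M]+\lt$. We shall solve it exactly for $[M]$.

Let $I$ be the set of positions $(i,l)$ with $-q<l-i<p$, taken modulo $(n,n)$. We regard $K=(k_{il})\in\NN^I$ as a matrix supported on $I$, and we set
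\begin{gather*}
M^K=M+\sum_{(i,l)\in I}k_{il}\,(E_{il}-E_{i+1,l}-E_{i,i+p}+E_{i+1,i+p}),\\
e(K,Z)=\sum_{(i,l)\in I}k_{il}\sum_{j>l}(z_{ij}-z_{i+1,j}).
\end{gather*}
In the bilinear form $e$, the entries of $Z$ outside $I$ are replaced by zero.

Define an $I\times I$ matrix $\Delta(M,K)$ by its action on vectors $\tau=(\tau_{il})_{(i,l)\in I}$, extended by zero outside $I$. With $m=m_{il}$ and $k=k_{il}$,
\begin{multline}\label{eq:Delta}
(\Delta(M,K)\tau)_{il}=\qb{-m-1}{k}\big(v^{-k}\tau_{il}-v^{k}\tau_{i,l-1}\big)\\
-\qb{-m-1}{k-1}\big(v^{m+k}\tau_{i-1,l-1}-v^{-m-k}\tau_{i-1,l}\big).
\end{multline}
Finally, set
\[
c(M,K)=v^{e(K,M+K)}\det\Delta(M,K)\in\ZZ[v,v^{-1}].
\]
Since $\Delta(M,0)$ is unitriangular, we have $c(M,0)=1$.

\begin{thm}\label{thm:inv}
In $\dK$ we have
\[
[M]=\sum_{K\in\NN^I,\ \ro(K)\le\alpha}c(M,K)\,\langle M^K\rangle .
\]
In particular, the sum vanishes if $M$ has a negative off-diagonal entry.
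\end{thm}
\begin{proof}
We first rewrite \eqref{eq:E} as
\begin{equation}\label{eq:f}
\langle M\rangle=\sum_{J\in\NN^I}f(M,J)[M^J],\qquad
f(M,J)=v^{e(J,M^J-J)}\prod_{(i,l)\in I}\qb{(M^J)_{il}}{J_{il}}.
\end{equation}
Indeed, each $T$ occurring in $\sE_\alpha[M^\circ]$ has the form $T=J+\sum_i(\alpha_i-\ro(J)_i)E_{i,i+p}$ with $J\in\NN^I$. For $C=M^\circ-\check T$ we have $C+T=M^J$, and $c_{ij}=0$ for $j-i\ge p$. So the coefficient in \eqref{eq:E} is $f(M,J)$. Conversely, if $f(M,J)[M^J]\ne0$, then $T\ge0$ and $C\in\tT$, and hence $\alpha\in\NN^n$ and $M^\circ\in\tT$. Thus \eqref{eq:f} has no extra terms, and it also holds when $\langle M\rangle$ is zero by convention.

Both $\langle M^K\rangle$ and $[M^K]$ vanish unless $\ro(K)\le\alpha$, and $(M^K)^J=M^{K+J}$. It therefore suffices to prove that
\begin{equation}\label{eq:orth}
\sum_{0\le K\le J}c(M,K)f(M^K,J-K)=\delta_{J,0}\qquad(J\in\NN^I).
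\end{equation}
The case $J=0$ is clear, so fix $J\ne0$. Put $s_{il}=\sum_{j\le l}J_{ij}$ for $(i,l)\in I$, and $s_{il}=0$ for $(i,l)\notin I$. Let $L=M^J-M-J$. On $I$ we have
\[
J_{il}=s_{il}-s_{i,l-1},\qquad L_{il}=s_{i-1,l-1}-s_{i-1,l}.
\]
Apart from the determinant and the binomial coefficients, the $K$-th term of \eqref{eq:orth} is $v$ raised to the power
\[
e(K,M+K)+e(J-K,M+L+K)=e(J,M+L)+e(J,K)-e(K,L).
\]
The coefficient of $k_{il}$ in $e(J,K)$ is $s_{i,l-1}-s_{i-1,l-1}$. In $-e(K,L)$ it telescopes to $s_{il}-s_{i-1,l}$.

For a position $(i,l)\in I$, abbreviate $m=m_{il}$, $a=J_{il}$, $b=L_{il}$, and
\[
z=v^{s_{il}+s_{i,l-1}-s_{i-1,l}-s_{i-1,l-1}},\qquad
y_k=\qb{-m-1}{k},\qquad w_k=\qb{m+a+b}{a-k}.
\]
Row $(i,l)$ of $\Delta(M,K)$ depends on $K$ only through $k=k_{il}$; denote it by $R_k$. A determinant is multilinear in its rows. So the left side of \eqref{eq:orth} equals $v^{e(J,M+L)}\det D$, where row $(i,l)$ of $D$ is $\sum_{k=0}^az^kw_kR_k$. We show that $D$ kills the nonzero vector $\tau_{il}=v^{2s_{il}}-1$.

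From $[a-k]w_k=[m+b+k+1]w_{k+1}$ we obtain the telescoping identity
\[
\sum_{k=0}^az^kw_k\big([a-k]\,y_k-z^{-1}[m+b+k]\,y_{k-1}\big)=0 .
\]
Multiply it by $(v-v^{-1})v^{s_{il}+s_{i,l-1}}$, and write $\sigma_{ij}=v^{2s_{ij}}$ for all positions. We get
\[
\sum_{k=0}^az^kw_k\Big(y_k\big(v^{-k}\sigma_{il}-v^k\sigma_{i,l-1}\big)-y_{k-1}\big(v^{m+k}\sigma_{i-1,l-1}-v^{-m-k}\sigma_{i-1,l}\big)\Big)=0 .
\]
Each summand vanishes if all $\sigma_{ij}$ are replaced by $1$, because $[k]y_k+[m+k]y_{k-1}=0$. So we may replace $\sigma$ by $\tau=\sigma-1$, which is zero outside $I$. By \eqref{eq:Delta}, the result is $(D\tau)_{il}=0$. Hence $\det D=0$.
\end{proof}

\begin{rmk}
Each $(M^K)^\circ$ is supported on $-q\le j-i\le p-1$. After $p$ applications of Theorem~\ref{thm:inv}, only lower triangular matrices remain, and the transposed formula applies to them. Thus every standard basis element of width $(p,q)$ is an explicit polynomial of degree $p+q$ in the bidiagonal generators.
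\end{rmk}

\subsection{Presentations}
If $p+q=2$, then $I$ is a single diagonal. The entries of $M$ and $K$ on it form vectors $m\in\ZZ^n$ and $k\in\NN^n$. The matrix $\Delta(M,K)$ is a diagonal matrix minus a weighted $n$-cycle, so $c(M,K)$ becomes
\begin{equation}\label{eq:c}
c(m,k)=v^{-\sum_ik_i(m_{i+1}+k_{i+1})}\bigg(\prod_{i=1}^nv^{-k_i}\qb{-m_i-1}{k_i}-\prod_{i=1}^nv^{m_i+k_i}\qb{-m_i-1}{k_i-1}\bigg).
\end{equation}
Put $c^*(m,k)=c(m^*,k^\dagger)$, where $m^*_i=m_{-i}$ and $k^\dagger_i=k_{-i-1}$.

For $\ld\in\ZZ^n$ and nonzero $\alpha,\beta\in\NN^n$, consider the following relations. The sums run over $k\in\NN^n$ and have finitely many nonzero terms.
\begin{align}
\sum_kc(m,k)\,1_\ld\sE_{\alpha-k}\sE_{\beta+k}&=0&&\text{if }m=\beta-\alpha'\notin\NN^n,\tag{R1}\\
\sum_kc(m,k)\,\sF_{\beta+k}\sF_{\alpha-k}1_\ld&=0&&\text{if }m=\beta-\alpha'\notin\NN^n,\tag{R2}
\end{align}
and, with $m=\ld-\alpha-\beta'$,
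\begin{gather}
\sum_kc^*(m,k)\,1_\ld\sF_{\beta-k}\sE_{\alpha-k}=\sum_kc(m,k)\,1_\ld\sE_{\alpha-k}\sF_{\beta-k},\tag{R3}\\
\sum_kc(m,k)\,1_\ld\sE_{\alpha-k}\sF_{\beta-k}=0\qquad\text{if }m\notin\NN^n.\tag{R4}
\end{gather}
The \emph{leading word} of a relation is the term $k=0$ on its left side. It has coefficient $1$.

Let $\Gamma$ be the quiver with vertex set $\ZZ^n$ and with an arrow from $\ro(B)$ to $\co(B)$ for each non-diagonal bidiagonal matrix $B\in\tT$. Let $\Gamma_d$ be its finite subquiver formed by the vertices $\ld\in\NN^n$ with $|\ld|=d$ and the arrows $B\in\Theta_d$.

\begin{thm}\label{thm:pres}
Let $n\ge2$ and $d\ge1$, and take path algebras over $\ZZ[v,v^{-1}]$.
\begin{enumerate}
\item[(a)] $\dK$ is the path algebra of $\Gamma$ modulo \textup{(R1)--(R3)}.
\item[(b)] $\Sq(n,d)$ is the path algebra of $\Gamma_d$ modulo those relations \textup{(R1)--(R4)} whose leading words lie in $\Gamma_d$. Terms that are not paths in $\Gamma_d$ are read as zero.
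\end{enumerate}
In both cases, the words that contain no leading word are exactly the basis monomials \eqref{eq:mA}.
\end{thm}
\begin{proof}
\emph{The relations in $\dK$.}
Apply Theorem~\ref{thm:inv} with $(p,q)=(2,0)$ to the upper triangular matrix $M$ with row sum vector $\ld$, second diagonal $\alpha$ and first diagonal $m=\beta-\alpha'$. Then $\langle M^K\rangle=1_\ld\sE_{\alpha-k}\sE_{\beta+k}$. This gives (R1), and (R2) is its transpose.

Next take $(p,q)=(1,1)$ and
\[
M=\sum_i(\alpha_iE_{i,i+1}+m_iE_{ii}+\beta_iE_{i+1,i}),\qquad m=\ld-\alpha-\beta'.
\]
The three diagonals of $M^K$ are $\alpha-k$, $m+k+k'$ and $\beta-k$, and $\langle M^K\rangle=1_\ld\sE_{\alpha-k}\sF_{\beta-k}$. So the right side of (R3) equals $[M]$. In this case the coefficient in \eqref{eq:f} is
\[
f(m,j)=v^{-\sum_ij_i(m_{i+1}+j_i)}\prod_i\qb{m_i+j_i+j_{i-1}}{j_i}.
\]
On the other hand, \eqref{eq:F} with $t_{i,i+1}=j_i$ and $t_{ii}=\beta_i-j_i$ gives
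\[
1_\ld\sF_\beta\sE_\alpha=\sum_jv^{-\sum_ij_i(m_i+j_i)}\prod_i\qb{m_i+j_i+j_{i-1}}{j_{i-1}}[M^J]=\sum_jf(m^*,j^\dagger)[M^J],
\]
where $J=\diag(j)$. Apply this to every $M^K$. Since $(m+k+k')^*=m^*+k^\dagger+(k^\dagger)'$, identity \eqref{eq:orth} for $m^*$ shows that the left side of (R3) also equals $[M]$.

\emph{The relations in $\Sq(n,d)$.}
Let $\phi:\dK\to\Sq(n,d)$ be the linear map that fixes $[A]$ for $A\in\Theta_d$ and kills the other basis elements. Consider a nonzero term of \eqref{eq:E} or \eqref{eq:F} that is not killed by $\phi$. Its binomial coefficients force $C\ge0$. Then $A\in\Theta_d$. The bidiagonal factor $B$ has diagonal $\ro(C)$, so $B\in\Theta_d$ as well. Lemma~\ref{lem:mult} thus gives $\phi([B][A])=\phi([B])\phi([A])$ for all bidiagonal $B$. These elements generate $\dK$ by Corollary~\ref{cor:A}, so $\phi$ is a homomorphism. Hence (R1)--(R3) hold in $\Sq(n,d)$. So does (R4), because its left side is $\phi([M])$ for a matrix $M$ with a negative diagonal entry.

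\emph{The normal words.}
Call a pair of letters admissible if it is not a leading word. By (R3), a normal word in $\Gamma$ has the shape \eqref{eq:mA}. By (R1) and (R2), a word of this shape is normal exactly when the off-diagonal entries \eqref{eq:recover} are nonnegative. So the normal words in $\Gamma$ are the $m_A$ with $A\in\tT$.

If such a word has letters of both kinds, then the vector $m$ in (R4) for the pair $\sE_{\alpha^1}1_\mu\sF_{\beta^1}$ is the diagonal of $A$. Otherwise the diagonal of $A$ is that of the letter next to $1_\mu$, or is $\mu$ if the word is empty. Hence a normal word in $\Gamma_d$ is an $m_A$ with $A\in\Theta_d$. Conversely, for $A\in\Theta_d$ the word $m_A$ lies in $\Gamma_d$ by construction, and it is normal by the same computation. By Corollary~\ref{cor:A}, the normal words map bijectively onto a basis in both cases.

\emph{The order.}
Give the letter $\sE_\alpha$ the key $(0,|\alpha|)$ and the letter $\sF_\alpha$ the key $(1,-|\alpha|)$. Compare words first by length, then by the sum of the $|\alpha|$ over their letters, and then lexicographically by the keys from the left. This order is well-founded and compatible with concatenation. In each of (R1)--(R4), all other words are smaller than the leading word. Lemma~\ref{lem:rewrite} completes the proof.
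\end{proof}

\begin{cor}
Let $\Sq$ be as in Theorem~\ref{thm:quad} or Theorem~\ref{thm:pres}\textup{(b)}, and specialize the parameters to nonzero elements of a field. Then the associated graded algebra of $\Sq$ for the filtration by word length is Koszul.
\end{cor}
\begin{proof}
Rewriting never increases length, so the normal words of length $k$ form a basis of the $k$-th graded piece. Refine the order used above to a total order by breaking ties lexicographically. The quadratic parts of the relations are then a Gr\"obner basis. A quotient of a path algebra with a quadratic Gr\"obner basis is Koszul \cite{Pr70,GH95}.
\end{proof}

\subsection{An example}
\begin{exa}
Let $n=2$. For $\alpha=\beta=(1,0)$, relation (R1) reads $\sE_\alpha\sE_\alpha=[2]\sE_{2\alpha}$. Relation (R3) reads
\[
1_\ld(\sE_\alpha\sF_\alpha-\sF_\alpha\sE_\alpha)=\big(v^{-\ld_2}[\ld_1]-v^{-\ld_1}[\ld_2]\big)1_\ld=[\ld_1-\ld_2]1_\ld .
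\]
Now take $d=3$, so that $n<d$, and let $\ld=(2,1)$ and $\alpha=\beta=(1,1)$. Then $m=\ld-\alpha-\beta'=(0,-1)$. By \eqref{eq:c}, the values of $c(m,k)$ at $k=(0,0),(1,0),(0,1),(1,1)$ are $1,-1,0,-1$. So (R4) is the relation
\[
1_{(2,1)}\sE_{(1,1)}\sF_{(1,1)}=1_{(2,1)}\sE_{(0,1)}\sF_{(0,1)}+1_{(2,1)}
\]
in $\Sq(2,3)$. It fails in $\dK$, where the three words are distinct basis monomials.
\end{exa}

\end{document}
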